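\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{paralist}

\newcommand{\cl}[1]{\ensuremath{\mathcal{#1}}}
\newcommand{\str}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\card}[1]{\ensuremath{\lvert{#1}\rvert}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{clm}{Claim}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{fact}{Fact}

\begin{document}
\title[Repetition functions and affine relaxations]{Repetition functions, Taylor algebras and affine relaxations of constraint satisfaction problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

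\begin{abstract}
The finite templates whose constraint satisfaction problem is solved by the affine integer relaxation AIP, and those whose problem is solved by its combination BLP+AIP with linear programming, are characterized by the existence of a homomorphism between two explicit finite structures. Both classes are therefore decidable, although their analogues for promise templates are not. The characterizations are derived from two existence theorems for compatible systems of multisets on finite algebras with a Taylor term.
\end{abstract}

\maketitle

\section{Introduction}

For a finite relational structure $\str{A}$, called a template, $\CSP(\str{A})$ is the problem of deciding whether a given structure has a homomorphism to $\str{A}$. Bulatov \cite{Bulatov} and Zhuk \cite{Zhuk} proved that it is solvable in polynomial time whenever the core of $\str{A}$ has a Taylor polymorphism. Their algorithms depend on the template, and much attention has since been given to relaxations that do not. The basic ones are the linear programming relaxation BLP, the affine integer relaxation AIP, and their combination BLP+AIP. The power of AIP was described by Barto, Bul\'{\i}n, Krokhin and Opr\v{s}al \cite{BBKO} in terms of alternating polymorphisms, and that of BLP+AIP by Brakensiek, Guruswami, Wrochna and \v{Z}ivn\'{y} \cite{BGWZ} in terms of block-symmetric polymorphisms.

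These descriptions involve infinitely many arities, so they give no procedure for recognizing the templates that a relaxation solves. Such procedures are known for arc consistency and for bounded width; see Chen and Larose \cite{CL}. Larrauri \cite{Larrauri} showed that for \emph{promise} templates, which are pairs of structures, the recognition problem is undecidable for all three relaxations. For ordinary templates, Brady and Mui \cite{BM} obtained a finite criterion for BLP on domains of at most four elements, and Zhuk \cite{ZhukSingleton} showed that a singleton version of BLP+AIP solves every Taylor template on at most seven elements, but not on eight. As far as we know, the decidability of the recognition problems for AIP and for BLP+AIP has remained open for ordinary templates. We prove that both are decidable.

The relaxations share a feature with Lehtonen's Galois theory \cite{Lehtonen} for operations whose variables may be permuted but not identified, which builds on work of Hellerstein \cite{Hellerstein}. Its central idea is to replace a relation by a \emph{repetition function}, which records how many times each tuple is available. Multiplicities are carried from one arity to another by summing over fibres \cite[Remark 1]{Lehtonen}. The solutions of the relaxations are systems of repetition functions tied together by such sums, with negative multiplicities allowed in the case of AIP. We adopt this terminology from \cite{Lehtonen}, and ask how much more the multiplicities can express than the underlying relations. If the relations are preserved by a Taylor operation, the answer is very little.

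Our first aim is to make this precise. A system with integer multiplicities exists as soon as one exists modulo a number that depends only on the sizes of the relations (Theorem \ref{thm:integral}). A system with positive multiplicities exists if and only if the relations satisfy a connectivity condition called reversibility (Theorem \ref{thm:positive}). Both results rest on the fact that the spaces of functions factoring through the quotients of a finite Taylor algebra have a common basis.

Our second aim is to deduce the two characterizations. AIP solves $\CSP(\str{A})$ precisely when $\str{A}$ is homomorphically equivalent to a structure of cosets over a finite abelian group of computable size (Theorem \ref{thm:aip}). BLP+AIP solves it precisely when relaxed solutions can be rounded by a rule that sees only comparisons between probabilities and residues modulo a computable number (Theorem \ref{thm:blpaip}). As a by-product, local consistency simulates the Sherali--Adams hierarchy on every Taylor template (Corollary \ref{cor:sa}).

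Several tools are borrowed. Reversibility and the Prague condition are versions of conditions (P2) and (P3) of Barto and Kozik \cite{BKrobust}; a connection between reversible instances and linear programming is conjectured in the appendix of \cite{BM}. The reductions by absorption and by pointing operations come from Barto and Kozik \cite{BKwidth,BKrobust}, and the separate treatment of affine quotients follows Zhuk \cite{Zhuk}. The last step of Lemma \ref{lem:distr} is in the spirit of Taylor's arguments on homotopy groups \cite{Taylor}. Covers are built by extending partial permutations, as in Hall \cite{Hall}. The use of Ramsey's theorem is modelled on Klin, Kopczy\'{n}ski, Ochremiak and Toru\'{n}czyk \cite{KKOT}.

\section{Preliminaries}

Let $X$ be a finite set, and let $\Lambda$ be one of the rings $\ZZ$, $\QQ$, $\ZZ_N$. A \emph{repetition function} on $X$ over $\Lambda$ is a map $\phi \colon X \to \Lambda$. Those with nonnegative integer values are the finite multisets on $X$. We write $\phi(S) = \sum_{a \in S} \phi(a)$, and we call $\phi(X)$ the \emph{cardinality} and $\supp \phi = \{a : \phi(a) \neq 0\}$ the \emph{support} of $\phi$. The \emph{image} of $\phi$ under $f \colon X \to Y$ is given by $(f_* \phi)(b) = \phi(f^{-1}(b))$.

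A \emph{diagram} $\cl{D}$ consists of a finite directed graph, possibly with loops and multiple arcs, a finite non-empty set $X_i$ for every vertex $i$, and a map $f_e \colon X_i \to X_j$ for every arc $e \colon i \to j$. It is \emph{surjective} if every $f_e$ is onto. A \emph{reduction} of $\cl{D}$ is a family $B$ of non-empty subsets $B_i \subseteq X_i$ such that $f_e(B_i) = B_j$ for every arc $e \colon i \to j$. A reduction is itself a surjective diagram.

A \emph{system} on $\cl{D}$ over $\Lambda$ is a family of repetition functions $\phi_i \colon X_i \to \Lambda$ such that $f_{e*} \phi_i = \phi_j$ for every arc $e \colon i \to j$. It is \emph{normalized} if every $\phi_i$ has cardinality $1$, and \emph{positive} if $\Lambda = \QQ$ and all its values are strictly positive. Cardinality is constant on each connected component of the graph, so a positive system can be normalized.

A \emph{step} is an arc traversed forwards or backwards, and a \emph{walk} is a sequence of consecutive steps. We write $p + q$ for the concatenation of two walks, $-w$ for the reverse of $w$, and $kw$ for the $k$-fold repetition of a closed walk. A \emph{realization} of a walk through the vertices $i_0, \dotsc, i_l$ is a sequence of elements $a_k \in X_{i_k}$ such that, at each step, the map of the arc sends the element at its tail to the element at its head. The set of pairs $(a_0, a_l)$ arising from realizations of $w$ is denoted by $[w]$, and
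\[
S + w = \{b : (a,b) \in [w] \text{ for some } a \in S\}.
\]
We write $[w]_B$ when realizations are confined to a reduction $B$. In a surjective diagram, every walk has a realization with any prescribed first element, and one with any prescribed last element.

An idempotent variety is \emph{Taylor} if it contains no two-element algebra all of whose operations are projections. In Sections \ref{sec:components}--\ref{sec:positive} we fix such a variety, and \emph{algebra} means a finite non-empty member of it. By idempotence, congruence classes are subalgebras. In a \emph{diagram of algebras}, the $X_i$ are algebras and the $f_e$ are homomorphisms. A term applied coordinatewise to realizations of a walk then gives another realization.

A subalgebra $B$ of $X$ is \emph{$t$-absorbing}, for a term $t$, if $t(a_1, \dotsc, a_n) \in B$ whenever at most one $a_l$ lies outside $B$. This property passes to images and preimages under surjective homomorphisms. An algebra is \emph{absorption-free} if no proper subalgebra is $t$-absorbing for any $t$. Quotients of absorption-free algebras are absorption-free. So are their finite products, as one sees by considering first a projection and then its fibres.

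A subdirect subalgebra $R \leq X \times Y$ can be viewed as a bipartite graph. Its connected components induce congruences on $X$ and on $Y$, and $R$ induces an isomorphism between the two quotients. If there is only one component, $R$ is \emph{linked}. An algebra $X$ is \emph{abelian} if the diagonal is a class of a congruence of $X^2$. Subalgebras and products of abelian algebras are abelian. We use the following published results.

\begin{fact}[Barto and Kozik \cite{BKcyclic}]
\label{fact:cyclic}
For every prime $n > \card{X}$, an algebra $X$ has an $n$-ary term operation that is invariant under cyclic shifts of its arguments.
\end{fact}

\begin{fact}[Absorption Theorem \cite{BKcyclic}]
\label{fact:abs}
If $X$ and $Y$ are absorption-free and $R \leq X \times Y$ is subdirect and linked, then $R = X \times Y$.
\end{fact}

\begin{fact}[Hobby and McKenzie \cite{HM}; see also \cite{BKS}]
\label{fact:affine}
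An abelian algebra is affine. In particular, it satisfies $m(x,x,y) = m(y,x,x) = y$ for some term $m$.
\end{fact}

\section{Repetition functions on Taylor algebras}
\label{sec:components}

We show that the images of a rational repetition function in the quotients of an algebra are subject only to the obvious relations. For $\theta \in \Con X$, let $\pi_\theta \colon X \to X/\theta$ be the quotient map, and let $V_\theta \subseteq \QQ^X$ be the space of functions that are constant on the $\theta$-classes. Note that $V_\theta \cap V_\eta = V_{\theta \vee \eta}$. The equality relation is denoted by $0$.

\begin{lemma}
\label{lem:linalg}
Let $(U_\alpha)$ be subspaces of a vector space, indexed by a finite poset, with $U_\beta \subseteq U_\alpha$ for $\beta \geq \alpha$. Let $C_\alpha$ be a complement of $U_\alpha^+ = \sum_{\beta > \alpha} U_\beta$ in $U_\alpha$. If $U_\alpha \cap \sum_{\beta \nleq \alpha} U_\beta \subseteq U_\alpha^+$ for every $\alpha$, then the sum of all the $C_\alpha$ is direct, and $U_\alpha = \bigoplus_{\beta \geq \alpha} C_\beta$.
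\end{lemma}
\begin{proof}
Downward induction gives $U_\alpha = \sum_{\beta \geq \alpha} C_\beta$. Suppose that $\sum_\alpha c_\alpha = 0$ with $c_\alpha \in C_\alpha$ not all zero, and let $\alpha$ be minimal with $c_\alpha \neq 0$. Then $c_\alpha \in U_\alpha \cap \sum_{\beta \nleq \alpha} U_\beta \subseteq U_\alpha^+$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:distr}
For any algebra $X$ and any $\theta_0, \dotsc, \theta_k \in \Con X$,
\[
V_{\theta_0} \cap \sum_{j=1}^k V_{\theta_j} = \sum_{j=1}^k V_{\theta_0 \vee \theta_j}.
\]
\end{lemma}
\begin{proof}
The inclusion $\supseteq$ is clear. We prove the other one by induction on $k$, for all algebras at once. It is trivial for $k \leq 1$, so let $k \geq 2$. The classes of $\theta_0 \vee \dotsb \vee \theta_k$ are subalgebras, and all the spaces involved split as direct sums over these classes. We may therefore assume that there is only one class.

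Write $V_j = V_{\theta_j}$, $W_j = V_0 \cap V_j$ and $W = W_1 + \dotsb + W_k$. For $I \subseteq \{1, \dotsc, k\}$, let $U_I = V_0 \cap \bigcap_{j \in I} V_j$. We have
\[
U_I \cap \sum_{j \notin I} W_j = \sum_{j \notin I} U_{I \cup \{j\}},
\]
trivially if $I = \emptyset$, and by the induction hypothesis otherwise. By Lemma \ref{lem:linalg}, $V_0$ has a basis such that each $U_I$ is spanned by a part of it. The intersection of all the $W_j$ consists of the constant functions. So we may take the constant $1$ as a basis element, and every other basis element lies outside some $W_j$.

Let $u \in V_0 \cap (V_1 + \dotsb + V_k)$. Let $c$ be a cyclic term operation of prime arity $n > \card{X}$, and put $F = u \circ c$. We identify $\QQ^{X^n}$ with $(\QQ^X)^{\otimes n}$. Since $c$ preserves congruences,
\[
F \in V_0^{\otimes n} \cap (V_1^{\otimes n} + \dotsb + V_k^{\otimes n}).
\]

\begin{clm}
\label{clm:coeff}
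If a basis tensor $b_1 \otimes \dotsb \otimes b_n$ of $V_0^{\otimes n}$ lies in no $W_j^{\otimes n}$ and has at least two non-constant factors, then its coefficient in $F$ is zero.
\end{clm}

\noindent\textit{Proof of Claim \ref{clm:coeff}.}
Assign to each $j \in \{1, \dotsc, k\}$ a position $l$ with $b_l \notin W_j$. We can arrange that at least two positions are used. Indeed, if only one is used, take another position $l'$ with $b_{l'} \neq 1$, and move to it some $j$ with $b_{l'} \notin W_j$. Thus the set $J_l$ of indices assigned to any position $l$ has fewer than $k$ elements.

The coordinate functional of $b_l$ on $V_0$ vanishes on $\sum_{j \in J_l} W_j$, which equals $V_0 \cap \sum_{j \in J_l} V_j$ by the induction hypothesis. Hence it extends to a functional $\lambda_l$ on $\QQ^X$ that vanishes on $V_j$ for all $j \in J_l$. The functional $\lambda_1 \otimes \dotsb \otimes \lambda_n$ vanishes on $V_1^{\otimes n}, \dotsc, V_k^{\otimes n}$, and so on $F$. Its value on $F$ is the coefficient in question. This proves Claim \ref{clm:coeff}.

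\smallskip
Cyclic shifts permute the basis tensors and fix $F$. It follows from Claim \ref{clm:coeff} that
\[
F(x_1, \dotsc, x_n) = G(x_1, \dotsc, x_n) + v(x_1) + \dotsb + v(x_n)
\]
for some $G \in \sum_j W_j^{\otimes n}$ and $v \in V_0$. Setting all the variables equal gives $u \equiv nv \pmod{W}$. Fix $a \in X$, and let $u_n(x) = F(x, a, \dotsc, a)$. Since $W$ contains the constants,
\[
u_n \equiv v \equiv u/n \pmod{W}.
\]
Each $u_n$ is one of the finitely many maps $X \to u(X)$, whereas Fact \ref{fact:cyclic} supplies infinitely many $n$. Thus $u/n \equiv u/n' \pmod{W}$ for some $n \neq n'$, and $u \in W$.
\end{proof}

For an algebra $Z$, let $C(Z)$ be the orthogonal complement of $\sum_{\eta \neq 0} V_\eta$ in $\QQ^Z$ with respect to the standard inner product. If $\card{Z} = 1$, then $C(Z) = \QQ^Z$. For $\phi \colon X \to \QQ$ and $\theta \in \Con X$, the \emph{component} $\phi^\theta$ is the orthogonal projection of $\pi_{\theta*} \phi$ to $C(X/\theta)$. If $f \colon X \to Y$ is a surjective homomorphism and $\theta \in \Con Y$, then
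\begin{equation}
\label{eq:natural}
(f_* \phi)^\theta = \phi^{f^{-1}(\theta)}
\end{equation}
under the isomorphism $X/f^{-1}(\theta) \cong Y/\theta$ induced by $f$.

\begin{theorem}
\label{thm:components}
For every algebra $X$, the map $\phi \mapsto (\phi^\theta)_{\theta \in \Con X}$ is a bijection from $\QQ^X$ onto $\prod_\theta C(X/\theta)$.
\end{theorem}
\begin{proof}
The space $C_\theta = \{u \circ \pi_\theta : u \in C(X/\theta)\}$ is a complement of $\sum_{\eta > \theta} V_\eta$ in $V_\theta$. By Lemmas \ref{lem:linalg} and \ref{lem:distr}, $\QQ^X = \bigoplus_\theta C_\theta$. Hence the functional $\langle \phi, \cdot \rangle$ is determined by its restrictions to the $C_\theta$, and these can be chosen freely. For $u \in C(X/\theta)$ we have $\langle \phi, u \circ \pi_\theta \rangle = \langle \phi^\theta, u \rangle$, so choosing the restriction to $C_\theta$ is the same as choosing $\phi^\theta$.
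\end{proof}

\section{Existence conditions for integral systems}

Define $N_1 = 1$ and $N_s = (s!)! \cdot N_{s-1}$ for $s \geq 2$. An \emph{$M$-approximate system} on a diagram is a family of repetition functions $\phi_i \colon X_i \to \ZZ$ of cardinality $1$ such that $f_{e*} \phi_i \equiv \phi_j \pmod{M}$ for every arc $e \colon i \to j$. The diagrams in this section need not be surjective.

\begin{lemma}
\label{lem:lift}
Let $\cl{D}$ be a diagram of algebras with at most $s$ elements each, and let $m \geq 1$. Every $N_s m$-approximate system on $\cl{D}$ is congruent modulo $m$ to a normalized system over $\ZZ$.
\end{lemma}
\begin{proof}
We use induction on $s$, the case $s = 1$ being trivial. Let $s \geq 2$, $d = (s!)!$ and $M = N_s m$, and let $\phi$ be $M$-approximate. Call an algebra \emph{large} if it has $s$ elements, and \emph{small} otherwise. We shall eliminate the large algebras.

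First, factor every map $f \colon X \to Y$ of the diagram, other than the isomorphisms between large algebras, through a new vertex carrying the small algebra $f(X)$ and the function $f_* \phi_X$. All arcs between large algebras are now isomorphisms. In each connected component of the subgraph of large algebras, identify the algebras along a spanning tree. Their repetition functions then agree modulo $M$, and we keep one of them. The component becomes a single algebra $X$ with some loops, which generate a group $G$ of automorphisms. Add a loop for each element of $G$. We still have an $M$-approximate system, and it is enough to prove the statement for this one.

Apart from loops, the arcs entering a large algebra $X$ are embeddings of small algebras, and the arcs leaving it are surjections onto small algebras. We treat each large $X$ in one of two ways.

(a) Suppose that some embedding enters $X$. Let $X'$ be the intersection of the sets $g(\iota(Z))$, where $g \in G$ and $\iota \colon Z \to X$ ranges over these embeddings. Outside $X'$, the function $\phi_X$ vanishes modulo $M$. As $M \geq 2$, the set $X'$ is non-empty, so it is a small $G$-invariant subalgebra. Replace $X$ by $X'$, and replace $\phi_X$ by a function of cardinality $1$ on $X'$ congruent to it modulo $M$. Restrict the loops and the outgoing maps, and replace each $\iota$ by the arc $\iota^{-1} \colon X' \to Z$.

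(b) Otherwise, replace $X$ by the algebras $X/\theta$ for $\theta \neq 0$, carrying the functions $\pi_{\theta*} \phi_X$. Join them by the natural maps $X/\theta \to X/\eta$ for $\theta \leq \eta$ and by the isomorphisms $X/\theta \to X/g(\theta)$ for $g \in G$. Let each outgoing map $f$ start from $X/\ker f$.

The result is an $M$-approximate system on a diagram of small algebras. Since $M = N_{s-1} \cdot dm$, it is congruent modulo $dm$ to a normalized system $\psi$ over $\ZZ$. It remains to define $\psi_X$ for the large algebras. In case (a), we extend $\psi_{X'}$ by zero.

In case (b), write $\psi_\theta$ for the function on $X/\theta$. We need an integer solution $z \equiv \phi_X \pmod{m}$ of the equations
\begin{equation}
\label{eq:extend}
\pi_{\theta*} z = \psi_\theta \quad (\theta \neq 0), \qquad g_* z - z = 0 \quad (g \in G).
\end{equation}
They have a rational solution. Indeed, by Theorem \ref{thm:components} there is a $z$ with $z^\theta = (\psi_\theta)^0$ for all $\theta \neq 0$. By \eqref{eq:natural}, $\pi_{\theta*} z$ and $\psi_\theta$ have the same components, so they are equal. Each $g_* z$ also has the images $\psi_\theta$, and we can average over $G$.

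Write \eqref{eq:extend} as $Lz = b$, where the matrix $L$ has $s$ columns and entries in $\{0, 1, -1\}$. Then $b - L \phi_X = dm \cdot b'$ for an integer vector $b'$ in the rational column space of $L$. Every non-zero minor of $L$ has absolute value at most $s!$, and hence divides $d$. By Cramer's rule, $db' = Ly$ for some $y \in \ZZ^X$. Put $\psi_X = \phi_X + my$. This solves \eqref{eq:extend}, and the equation for the largest congruence shows that its cardinality is $1$.
\end{proof}

\begin{theorem}
\label{thm:integral}
For a diagram $\cl{D}$ of algebras with at most $s$ elements each, the following are equivalent:
\begin{compactenum}[(i)]
\item $\cl{D}$ has a normalized system over $\ZZ_{N_s}$.
\item $\cl{D}$ has a normalized system over $\ZZ$.
\end{compactenum}
\end{theorem}
\begin{proof}
$\text{(ii)} \Rightarrow \text{(i)}$: Reduce modulo $N_s$.

$\text{(i)} \Rightarrow \text{(ii)}$: Lift each function to an integer function of cardinality $1$, and apply Lemma \ref{lem:lift} with $m = 1$.
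\end{proof}

\section{Existence conditions for positive systems}
\label{sec:positive}

A surjective diagram is \emph{reversible} if $S + w \subseteq S$ implies $S - w \subseteq S$, for every closed walk $w$ at a vertex $i$ and every $S \subseteq X_i$. In other words, every arc of each digraph $[w]$ lies on a directed cycle. Exactly one of the relations $[kw]$, $k \geq 1$, is idempotent under composition, and we denote it by $E_w$.

A surjective diagram is reversible if and only if every $E_w$ is an equivalence relation. Indeed, in a reversible diagram the transitive relation $E_w$ is symmetric, and hence reflexive. Conversely, if $E_w = [Kw]$ is symmetric, then any arc of $[w]$ can be prolonged to a path of length $K$ and then closed up.

\begin{lemma}
\label{lem:tight}
Let $e_1 + \dotsb + e_l$ be a closed walk in a reversible diagram, and let $S_0, \dotsc, S_l$ be sets with $S_l = S_0$ and $S_{k-1} + e_k \subseteq S_k$ for all $k$. Then $S_k - e_k \subseteq S_{k-1}$ for all $k$. Thus, at each step, the set at the tail of the arc is the preimage of the set at its head.
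\end{lemma}
\begin{proof}
Let $w_k$ be the rotation of the walk that begins with $e_k$. Then $S_{k-1} + w_k \subseteq S_{k-1}$. Every element of $S_k$ can be continued along the rest of $w_k$ to an element of $S_{k-1}$. Hence $S_k - e_k \subseteq S_{k-1} - w_k \subseteq S_{k-1}$.
\end{proof}

\begin{lemma}
\label{lem:generate}
Let $\cl{D}$ be a reversible diagram, let $\cl{D}'$ be a diagram of algebras on the same graph, and let $h_i \colon X_i \to X'_i$ be maps commuting with the maps of the arcs. Then the subalgebras $Y_i$ generated by the sets $h_i(X_i)$ form a reversible reduction of $\cl{D}'$.
\end{lemma}
\begin{proof}
Choose $n$ and a finite set $T$ of $n$-ary terms such that, for every $i$,
\[
g_i(t, a_1, \dotsc, a_n) = t(h_i(a_1), \dotsc, h_i(a_n))
\]
maps $T \times X_i^n$ onto $Y_i$. The sets $T \times X_i^n$, with maps acting trivially on $T$, form a reversible diagram, as the description by the relations $E_w$ shows. The $g_i$ commute with the maps of the arcs, so $Y$ is a reduction.

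Suppose that $S + w \subseteq S$ in $Y$, where $w = e_1 + \dotsb + e_l$. Put $S_0 = S_l = S$ and $S_k = S_{k-1} + e_k$ for $0 < k < l$. The preimages of these sets under the $g_i$ satisfy the hypothesis of Lemma \ref{lem:tight}. Every realization of a single step in $Y$ lifts through the $g_i$. Therefore $S_k - e_k \subseteq S_{k-1}$ for all $k$, and $S - w \subseteq S$.
\end{proof}

A \emph{ranking} on a finite set $X$, with non-empty \emph{support} $B \subseteq X$, is a map $\kappa$ from the subsets of $X$ to $\QQ$ such that $\kappa(S) = \kappa(S \cap B)$ for all $S$, and $\kappa(S) < \kappa(T)$ whenever $S \subsetneq T \subseteq B$. Its image under $f \colon X \to Y$ is given by $(f_* \kappa)(T) = \kappa(f^{-1}(T))$, and it is a ranking with support $f(B)$. Every nonnegative, non-zero repetition function $\phi$ defines a ranking $S \mapsto \phi(S)$.

\begin{lemma}
\label{lem:ranking}
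If rankings $\kappa_i$ on the sets of a diagram satisfy $f_{e*} \kappa_i = \kappa_j$ for every arc $e \colon i \to j$, then their supports form a reversible reduction.
\end{lemma}
\begin{proof}
The supports form a reduction, and we work inside it. A step $e$ never decreases the rank of a set $S$, and it preserves the rank only if $S + e - e = S$. If $S + w \subseteq S$, then the rank is preserved at every step. Hence $S + w = S$ and $S - w = S$.
\end{proof}

A \emph{Prague diagram} is a surjective diagram in which $S + p + q = S$ implies $S + p = S$, for all closed walks $p$, $q$ at a vertex $i$ and all $S \subseteq X_i$.

\begin{lemma}
\label{lem:prague}
A Prague diagram is reversible, and $[p] \subseteq E_{p+q}$ for all closed walks $p$, $q$ at the same vertex. In particular, $[w] \subseteq E_w$.
\end{lemma}
\begin{proof}
Let $S + w \subseteq S$, where $w = e_1 + \dotsb + e_l$. The sets $S + nw$ decrease to a set $T$ with $T + w = T$. Put $T_k = T + e_1 + \dotsb + e_k$, and let $w_k$ be the rotation of $w$ beginning with $e_k$. Since $[e_k - e_k + e_k] = [e_k]$, we have $T_{k-1} + (e_k - e_k) + w_k = T_{k-1}$. The Prague condition gives $T_k - e_k = T_{k-1}$, and so $T - w = T$. For large $n$ we have $S \subseteq T - nw = T \subseteq S$. Hence $S - w = S$.

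Now let $S$ be a class of $E_{p+q} = [K(p+q)]$. Then $S + K(p+q) = S$, and therefore $S + p = S$. This proves the second statement.
\end{proof}

\begin{lemma}
\label{lem:cover}
For every reversible diagram $\cl{D}$, there is a Prague diagram $\cl{D}'$, made of copies of the sets and maps of $\cl{D}$, such that $\cl{D}$ has a positive system whenever $\cl{D}'$ has one.
\end{lemma}
\begin{proof}
Let $G$ be the symmetric group on the set of all pairs $(i, S)$ with $S \subseteq X_i$. For each arc $e \colon i \to j$, extend the partial injection $(i, f_e^{-1}(T)) \mapsto (j, T)$ to a permutation $\sigma_e \in G$. Let $\cl{D}'$ have vertices $(i, g)$, $g \in G$, carrying $X_i$, and arcs $(i, g) \to (j, \sigma_e g)$ carrying $f_e$. Summing a positive system on $\cl{D}'$ over $G$ gives one on $\cl{D}$.

Suppose that $S + p + q = S$ for closed walks $p$, $q$ at $(i,g)$. Apply Lemma \ref{lem:tight} to the projection of $p + q$ to $\cl{D}$. It shows that each step moves the current pair $(j, T)$ by the corresponding $\sigma_e^{\pm 1}$. As $p$ is closed in $\cl{D}'$, the product of these permutations along $p$ is the identity. Thus $S + p = S$.
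\end{proof}

The next two lemmas adapt arguments of Barto and Kozik \cite{BKwidth,BKrobust}.

\begin{lemma}
\label{lem:inherit}
Let $B, B^1, \dotsc, B^n$ be reductions of a Prague diagram of algebras. Let $t$ be a term such that, at every vertex $i$, we have $t(a_1, \dotsc, a_n) \in B_i$ whenever $a_l \in B^l_i$ for all but at most one $l$. Call a vertex $j$ free if $B_j \subseteq B^l_j$ for all $l$. Assume that if a closed walk visits no free vertex, then its realizations that start in $B$ stay in $B$. Then $B$ is a Prague diagram.
\end{lemma}
\begin{proof}
Let $w$ be a closed walk at $i$, and let $(a, b) \in E_w \cap B_i^2$, where $E_w$ refers to the whole diagram. We first show that $(a,b) \in [kw]_B$ for some $k$. This is immediate if $w$ visits no free vertex.

Otherwise write $w = w_1 + w_2$, where $w_1$ ends at a free vertex, and put $w' = w_2 + w_1$. Choose $K$ with $E_w = [Kw]$ and $E_{w'} = [Kw']$, and choose $a'$, $b'$ with $(a, a') \in [w_1]_B$ and $(b', b) \in [w_2]_B$. A $w_2$-successor of $a'$ and a $w_1$-predecessor of $b'$ both lie in the $E_w$-class of $a$ and $b$, by Lemma \ref{lem:prague}. Hence $(a', b') \in [(K+1)w'] \subseteq E_{w'}$.

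Divide the walk $nKw'$ into $n$ copies of $Kw'$. For each $l$, we build a realization from $a'$ to $b'$. Go forwards from $a'$ inside $B^l$ through the first $l-1$ copies, and backwards from $b'$ inside $B^l$ through the last $n - l$ copies. The two elements reached are $E_{w'}$-equivalent, so they can be joined along the remaining copy. At every position, the $l$-th realization lies in $B^l$ for all but at most one $l$. Applying $t$ gives $(a', b') \in [nKw']_B$. Hence $(a, b) \in [(nK+1)w]_B$.

Now suppose that $S + p + q = S$ in $B$. By what we have shown, $S$ is a union of classes of $E_{p+q} \cap B_i^2$. The relation $[p]_B$ is contained in this equivalence relation and projects onto $B_i$ in both coordinates. Therefore $S + p = S$ in $B$.
\end{proof}

\begin{lemma}
\label{lem:point}
Let $Z$ be a simple, non-abelian, absorption-free algebra, and let $z \in Z$. There are a term $t$ and a tuple $(z_1, \dotsc, z_n)$ such that $t$ takes the value $z$ on every tuple that differs from $(z_1, \dotsc, z_n)$ in at most one position.
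\end{lemma}
\begin{proof}
We first show that a subdirect $R \leq Z^m$ equals $Z^m$ if none of its projections to two distinct coordinates is the graph of a bijection. Take a counterexample with $m$ least. Singling out any coordinate, we can view $R$ as a subdirect subalgebra of $Z^{m-1} \times Z$. It is not linked, by Fact \ref{fact:abs}. As $Z$ is simple, that coordinate is a function of the others. In particular, $m \geq 3$. Fixing $m - 3$ coordinates gives the graph of a homomorphism $h \colon Z^2 \to Z$ that is bijective in each argument. A fibre of $h$ is the graph of an automorphism $\sigma$, so the diagonal is a fibre of the homomorphism $(x,y) \mapsto h(x, \sigma(y))$. Thus $Z$ is abelian, a contradiction.

Let $(z_1, \dotsc, z_n)$ list each element of $Z$ three times, and let $U$ be the set of tuples that differ from it in at most one position. The restrictions to $U$ of the $n$-ary term operations form a subdirect $R \leq Z^U$. Each projection of $R$ to two distinct coordinates properly contains the diagonal. Hence $R = Z^U$, and $R$ contains the constant map with value $z$.
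\end{proof}

\begin{theorem}
\label{thm:positive}
For a diagram $\cl{D}$ of algebras, the following are equivalent:
\begin{compactenum}[(i)]
\item $\cl{D}$ is reversible.
\item $\cl{D}$ has a positive system.
\end{compactenum}
\end{theorem}
\begin{proof}
$\text{(ii)} \Rightarrow \text{(i)}$: This is a special case of Lemma \ref{lem:ranking}.

\smallskip
$\text{(i)} \Rightarrow \text{(ii)}$: By Lemma \ref{lem:cover}, it is enough to treat Prague diagrams. Let $s = \max_i \card{X_i}$. We use induction on the pair $(s, \sum_i \card{X_i})$, ordered lexicographically. By Lemma \ref{lem:cover}, the induction hypothesis also covers every reversible diagram whose algebras have fewer than $s$ elements. We may assume that $s \geq 2$ and that the graph of $\cl{D}$ is connected. Let $\Gamma$ be the undirected graph on the disjoint union of the $X_i$ that joins $a$ to $f_e(a)$ for all $e$ and $a$.

\smallskip
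\noindent\textit{Case 1: $\Gamma$ is disconnected.}
Connectivity in $\Gamma$ induces an equivalence relation on $X_i$, namely the union of the relations $[p]$ over the closed walks $p$ at $i$. Since $[p] \subseteq E_{p-p}$, it is the join of the congruences $E_{p-p}$. Hence its classes are subalgebras. Each component of $\Gamma$ is therefore a smaller diagram of algebras. It is a Prague diagram, because no realization can leave it. The positive systems on the components together form one on $\cl{D}$.

\smallskip
\noindent\textit{Case 2: $\Gamma$ is connected, and some $X_i$ has a proper $t$-absorbing subalgebra.}
Form a digraph on the pairs $(i, S)$, where $S$ is a proper $t$-absorbing subalgebra of $X_i$. Draw an arc from $(i, S)$ to $(j, S + e)$ whenever $e$ is a step from $i$ to $j$ and $S + e \neq X_j$. Choose a strong component that no arc leaves. By the Prague condition, it contains at most one pair for each vertex. Write it as $\{(i, B_i) : i \in J\}$, and put $B_i = X_i$ for $i \notin J$.

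Let $e \colon i \to j$ be an arc of $\cl{D}$. If $j \in J$, then $f_e^{-1}(B_j)$ is proper, so $i \in J$ and $B_i = f_e^{-1}(B_j)$. If $j \notin J$, then $f_e(B_i) = X_j$. Thus $B$ is a reduction, and no arc enters $J$ from outside. Moreover, $J$ is not the whole vertex set, since otherwise $B$ would be a union of components of $\Gamma$.

By Lemma \ref{lem:inherit} with $B^1 = \dotsb = B^n = B$, the reduction $B$ is a Prague diagram. So is the restriction $\cl{D}|_J$. The induction hypothesis gives positive systems $\mu$ on $B$ and $\nu$ on $\cl{D}|_J$.

\begin{clm}
\label{clm:correct}
There is a system $\rho$ over $\QQ$ on $B|_J$ such that $f_{e*} \rho_i = f_{e*} \nu_i$ for every arc $e$ from a vertex $i \in J$ to a vertex outside $J$.
\end{clm}

\noindent\textit{Proof of Claim \ref{clm:correct}.}
A \emph{node} is a pair $(i, \theta)$ with $i \in J$ and $\theta \in \Con B_i$. For each arc $e \colon i \to j$ inside $J$ and each $\theta \in \Con B_j$, join $(i, f_e^{-1}(\theta))$ to $(j, \theta)$ by an edge labelled with the induced isomorphism of quotients. By Theorem \ref{thm:components} and \eqref{eq:natural}, a system on $B|_J$ amounts to a choice of an element of $C(B_i/\theta)$ at each node, respected by these isomorphisms.

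An \emph{exit} at $i \in J$ is a homomorphism $g \colon X_i \to Z$ of the form $\pi_\eta \circ f_e$, where the arc $e$ leaves $J$. It satisfies $g(B_i) = Z$, so it identifies $Z$ with the quotient at the node $(i, \ker g|_{B_i})$. The claim requires that, for every exit $g$, the value at this node be $(g_* \nu_i)^0$. We shall show that these requirements are consistent. They can then be transported over each connected set of nodes that contains the node of an exit, and all other nodes can be given the value zero.

Let $g \colon X_i \to Z$ and $g' \colon X_{i'} \to Z'$ be exits whose nodes are joined by a sequence of edges, possibly empty or closed. This sequence lies over a walk $w$ inside $J$ and induces an isomorphism $\alpha \colon Z \to Z'$ such that
\begin{equation}
\label{eq:alpha}
g'(b) = \alpha(g(a))
\end{equation}
for all $(a,b) \in [w]_B$. It suffices to prove that $\alpha_* g_* \nu_i = g'_* \nu_{i'}$.

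We first extend \eqref{eq:alpha} to all $(a,b) \in [w]$. Put $z = g(a)$ and $y = \alpha^{-1}(g'(b))$. Apply $t$ to the following $n$ realizations of $w$: first $l-1$ realizations in $B$ starting in $g^{-1}(y)$, then a realization from $a$ to $b$, and then $n - l$ realizations in $B$ starting in $g^{-1}(z)$. By absorption, the result is a realization in $B$. For it, \eqref{eq:alpha} says that
\[
t(\underbrace{y, \dotsc, y}_{l}, z, \dotsc, z) = t(\underbrace{y, \dotsc, y}_{l-1}, z, \dotsc, z).
\]
Taking $l = 1, \dotsc, n$ gives $y = z$, as desired.

Thus $g^{-1}(z) + w \subseteq g'^{-1}(\alpha(z))$ and $g'^{-1}(\alpha(z)) - w \subseteq g^{-1}(z)$ for every $z \in Z$. Since $\nu$ is positive, no step decreases the $\nu$-weight of a set. Hence $g^{-1}(z)$ and $g'^{-1}(\alpha(z))$ have the same weight. This proves Claim \ref{clm:correct}.

\smallskip
Extend $\mu_i$ and $\rho_i$ by zero to $X_i$. Put $\phi_i = \mu_i + \varepsilon(\nu_i - \rho_i)$ for $i \in J$, and $\phi_i = \mu_i$ for $i \notin J$. By Claim \ref{clm:correct}, and because no arc enters $J$, this is a system on $\cl{D}$. For small rational $\varepsilon > 0$ it is positive on each $B_i$, and on $X_i \setminus B_i$ it equals $\varepsilon \nu_i > 0$.

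\smallskip
\noindent\textit{Case 3: every $X_i$ is absorption-free, and some $X_i$ has a simple non-abelian quotient $Z$.}
Consider the pairs $(i, g)$, where $g \colon X_i \to Z$ is a surjective homomorphism, and join $(j, g)$ to $(i, g \circ f_e)$ for each arc $e \colon i \to j$. Choose a connected component. The Prague condition, applied to the fibres $g^{-1}(z)$, shows that it contains at most one pair for each vertex. Write it as $\{(i, g_i) : i \in J\}$. For $z \in Z$, put $B^z_i = g_i^{-1}(z)$ if $i \in J$, and $B^z_i = X_i$ otherwise.

Let $e \colon i \to j$ be an arc. If $j \in J$, then $i \in J$ and $g_i = g_j \circ f_e$. If $i \in J$ and $j \notin J$, then $g_i$ does not factor through $f_e$. As $Z$ is simple, the image of $X_i$ in $X_j \times Z$ is then linked, and by Fact \ref{fact:abs} it is the whole product. Hence each $B^z$ is a reduction.

Given $z$, take $t$ and $z_1, \dotsc, z_n$ from Lemma \ref{lem:point}, and apply Lemma \ref{lem:inherit} to $B^z, B^{z_1}, \dotsc, B^{z_n}$. Its hypotheses hold, because the vertices outside $J$ are free, and the maps $g_i$ take a constant value along any realization of a walk inside $J$. So each $B^z$ is a smaller Prague diagram of algebras and has a positive system. The sum of these systems over $z \in Z$ is a positive system on $\cl{D}$.

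\smallskip
\noindent\textit{Case 4: every $X_i$ is absorption-free, and all their simple quotients are abelian.}
Let $\lambda_i \colon X_i \to L_i$ be the quotient by the intersection of all maximal proper congruences, with $\card{L_i} = 1$ if $\card{X_i} = 1$. The product of all the $L_i$ is abelian. By Fact \ref{fact:affine}, a single term $m$ satisfies $m(x,x,y) = m(y,x,x) = y$ in every $L_i$. In particular, the congruences of $L_i$ permute.

An arc $e \colon i \to j$ induces a surjection $\bar{f}_e \colon L_i \to L_j$. Starting from its kernel, intersect repeatedly with a maximal congruence not containing the current intersection, until $0$ is reached. By permutability, each step splits off a direct factor. We obtain a decomposition $L_i \cong L_j \times L'$ in which $\bar{f}_e$ is the first projection.

The image of $X_i$ in $X_j \times L'$ is linked. For otherwise, some homomorphism of $X_i$ onto a simple algebra would factor through both $X_j$ and $L'$. It would then factor through both $L_j$ and $L'$, and so be constant. By Fact \ref{fact:abs}, the image is $X_j \times L'$. Consequently, $f_e$ maps $\lambda_i^{-1}(\beta)$ onto $\lambda_j^{-1}(\bar{f}_e(\beta))$ for every $\beta \in L_i$. This gives a surjective diagram $\cl{D}'$ with vertices $(i, \beta)$, algebras $\lambda_i^{-1}(\beta)$, and arcs $(i, \beta) \to (j, \bar{f}_e(\beta))$. Its algebras have fewer than $s$ elements.

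We show that $\cl{D}'$ is reversible. Let $w'$ be a closed walk in $\cl{D}'$, lying over the walk $w$ in $\cl{D}$. Passing to a multiple, assume that $[w'] = E_{w'}$ and $[w] = E_w$. We must show that $[w']$ is symmetric. Let $(a_0, c_0) \in [w']$. Since $[w']$ is transitive and every element has a predecessor and a successor, there are $a$ and $c$ such that $(a,a)$, $(a, a_0)$, $(c_0, c)$ and $(c,c)$ belong to $[w']$. Then also $(a,c) \in [w'] \subseteq E_w$.

Let $r_{aa}$, $r_{ac}$, $r_{cc}$ be realizations of $w'$ with the indicated ends. As $E_w$ is symmetric, there is a realization $r$ of $w$ from $c$ to $a$. By the identities for $m$ in the $L_i$, the sequences
\[
m(r, r, r_{cc}), \qquad m(r_{aa}, r_{ac}, r_{cc}), \qquad m(r_{aa}, r, r)
\]
are realizations of $w'$. They lead from $c$ to $m(a,a,c)$, from there to $m(a,c,c)$, and from there to $a$. Hence $(c,a) \in [w']$, and so $(c_0, a_0) \in [w']$.

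By the induction hypothesis, $\cl{D}'$ has a positive system $\mu$. Put
\[
\phi_i(a) = \mu_{(i, \lambda_i(a))}(a) / \card{L_i}.
\]
Every fibre of $\bar{f}_e$ has $\card{L_i}/\card{L_j}$ elements, so $\phi$ is a positive system on $\cl{D}$.
\end{proof}

\begin{example}
The theorem fails for diagrams of sets. For $k = 3, 4$, let $R_k \subseteq \{0,1\}^k$ consist of the tuples with exactly one entry $1$, and let all seven coordinate projections lead to a single vertex carrying $\{0,1\}$. Rank the subsets of $R_4$ by their size, and give the subsets of $R_3$ of sizes $0, 1, 2, 3$ the ranks $0, 1, 3, 4$. All seven images agree, so the diagram is reversible by Lemma \ref{lem:ranking}. But a normalized rational system would give the element $1$ both the weight $1/3$ and the weight $1/4$.
\end{example}

\section{Templates solved by AIP and by BLP+AIP}

A \emph{template} $\str{A}$ is a finite non-empty set $A$ with finitely many relations. We assume that the relations are non-empty. This loses nothing, since all the relaxations correctly reject an instance that uses an empty relation. An \emph{instance} is a finite structure $\str{I}$ of the same signature. We write $\str{I} \to \str{A}$ if there is a homomorphism. A \emph{polymorphism} is a homomorphism $\str{A}^n \to \str{A}$.

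The diagram $\cl{D}(\str{I}, \str{A})$ has a vertex carrying $A$ for each element of $\str{I}$. For each tuple $(x_1, \dotsc, x_k)$ in a relation of $\str{I}$, it has a vertex carrying the corresponding relation $R$ of $\str{A}$, with an arc to each $x_l$ carrying the projection $\pr_l \colon R \to A$. The relaxation AIP \emph{accepts} $\str{I}$ if this diagram has a normalized system $\psi$ over $\ZZ$. The relaxation BLP+AIP \emph{accepts} $\str{I}$ if there are such a $\psi$ and a nonnegative normalized system $\phi$ over $\QQ$ with $\supp \psi_i \subseteq \supp \phi_i$ for all $i$. A relaxation \emph{solves} $\CSP(\str{A})$ if $\str{I} \to \str{A}$ for every instance that it accepts. These are the usual definitions \cite{BBKO,BGWZ,Larrauri}.

The \emph{core} of $\str{A}$ is a smallest retract of $\str{A}$; all its endomorphisms are automorphisms. We call $\str{A}$ a \emph{Taylor template} if the domain of its core, equipped with all idempotent polymorphisms of the core, generates a Taylor variety.

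\begin{fact}[Brakensiek, Guruswami, Wrochna and \v{Z}ivn\'{y} \cite{BGWZ}]
\label{fact:block}
BLP+AIP solves $\CSP(\str{A})$ if and only if, for every $n \geq 1$, $\str{A}$ has a polymorphism of arity $2n+1$ that is symmetric in its first $n$ arguments and in its last $n+1$ arguments.
\end{fact}

\begin{lemma}
\label{lem:taylor}
If AIP or BLP+AIP solves $\CSP(\str{A})$, then $\str{A}$ is a Taylor template.
\end{lemma}
\begin{proof}
If AIP solves the problem, then so does BLP+AIP. By Fact \ref{fact:block}, $\str{A}$ has a polymorphism satisfying $f(x_1, x_2, y_1, y_2, y_3) = f(x_2, x_1, y_2, y_3, y_1)$. Composing with a retraction and an automorphism, we get an idempotent polymorphism of the core with the same identity. No projection on a two-element set satisfies it.
\end{proof}

From now on, $s \geq 2$ is an upper bound on $\card{A}$ and on the number of tuples in each relation of $\str{A}$, and $N = N_s$.

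\begin{lemma}
\label{lem:accept}
Let $\str{A}$ be a Taylor template, and let $\str{I}$ be an instance.
\begin{compactenum}[(a)]
\item AIP accepts $\str{I}$ if and only if $\cl{D}(\str{I}, \str{A})$ has a normalized system over $\ZZ_N$.
\item BLP+AIP accepts $\str{I}$ if and only if some reversible reduction of $\cl{D}(\str{I}, \str{A})$ has a normalized system over $\ZZ_N$.
\end{compactenum}
\end{lemma}
\begin{proof}
For necessity, reduce $\psi$ modulo $N$, and in (b) apply Lemma \ref{lem:ranking} to $\phi$.

For sufficiency, let $h$ be a retraction of $\str{A}$ onto its core $\str{A}'$. With the idempotent polymorphisms of $\str{A}'$ as operations, $\cl{D}(\str{I}, \str{A}')$ is a diagram of algebras of size at most $s$ in a Taylor variety. Its systems, extended by zero, are systems on $\cl{D}(\str{I}, \str{A})$.

In (a), take the image of the given system under $h$, and apply Theorem \ref{thm:integral}.

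In (b), let $B$ be the given reduction, and let $Y_i$ be the subalgebra generated by $h(B_i)$. By Lemma \ref{lem:generate} and Theorem \ref{thm:positive}, $Y$ has a normalized positive system $\phi$. The image under $h$ of the given system over $\ZZ_N$ is a system on $Y$. By Theorem \ref{thm:integral}, $Y$ has a normalized system $\psi$ over $\ZZ$. Finally, $\supp \psi_i \subseteq Y_i = \supp \phi_i$.
\end{proof}

The \emph{type} of a ranking $\kappa$ on $X$ is the total preorder on the subsets of $X$ defined by $\kappa(S) \leq \kappa(T)$. It determines the support of $\kappa$ and the type of every image of $\kappa$. Define two finite sets:
\begin{itemize}
\item $\cl{Z}_N(X)$ is the set of repetition functions $X \to \ZZ_N$ of cardinality $1$;
\item $\cl{Q}_N(X)$ is the set of pairs $(\tau, \psi)$, where $\tau$ is the type of a ranking on $X$, and $\psi \in \cl{Z}_N(X)$ vanishes outside the support of $\tau$.
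\end{itemize}
For $\cl{M} \in \{\cl{Z}_N, \cl{Q}_N\}$, let $\cl{M}(\str{A})$ be the structure with domain $\cl{M}(A)$ in which each $k$-ary relation $R$ of $\str{A}$ is replaced by
\[
\{(\pr_{1*} \xi, \dotsc, \pr_{k*} \xi) : \xi \in \cl{M}(R)\}.
\]
This is the free structure construction of \cite{BBKO}. We have $\str{I} \to \cl{M}(\str{A})$ precisely when there are elements $\xi_i \in \cl{M}(X_i)$ on the diagram $\cl{D}(\str{I}, \str{A})$ with $f_{e*} \xi_i = \xi_j$ for every arc $e \colon i \to j$.

\begin{theorem}
\label{thm:aip}
For every template $\str{A}$, the following are equivalent:
\begin{compactenum}[(i)]
\item AIP solves $\CSP(\str{A})$.
\item $\cl{Z}_N(\str{A}) \to \str{A}$.
\item $\str{A}$ is homomorphically equivalent to a template whose domain is a finite abelian group $G$ and whose relations are cosets of subgroups of powers of $G$.
\end{compactenum}
\end{theorem}
\begin{proof}
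$\text{(ii)} \Rightarrow \text{(iii)}$: Sending each element to its indicator function is a homomorphism $\str{A} \to \cl{Z}_N(\str{A})$. The domain of $\cl{Z}_N(\str{A})$ is a coset in $\ZZ_N^A$, and its relations are cosets in powers of $\ZZ_N^A$. A translation turns the domain into a subgroup.

$\text{(iii)} \Rightarrow \text{(i)}$: Let $g \colon A \to G$ and $h \colon G \to A$ be homomorphisms of templates, and let $\psi$ witness that AIP accepts $\str{I}$. Cosets are closed under integer combinations whose coefficients sum to $1$. Hence $x \mapsto h \bigl( \sum_{a \in A} \psi_x(a) g(a) \bigr)$ is a homomorphism $\str{I} \to \str{A}$.

$\text{(i)} \Rightarrow \text{(ii)}$: Take $\str{I} = \cl{Z}_N(\str{A})$. Since $\str{I} \to \cl{Z}_N(\str{A})$, its diagram has a normalized system over $\ZZ_N$. By Lemmas \ref{lem:taylor} and \ref{lem:accept}, AIP accepts $\str{I}$. Hence $\str{I} \to \str{A}$.
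\end{proof}

\begin{theorem}
\label{thm:blpaip}
For every template $\str{A}$, the following are equivalent:
\begin{compactenum}[(i)]
\item BLP+AIP solves $\CSP(\str{A})$.
\item $\cl{Q}_N(\str{A}) \to \str{A}$.
\end{compactenum}
\end{theorem}
\begin{proof}
$\text{(ii)} \Rightarrow \text{(i)}$: Let $\phi$ and $\psi$ witness that $\str{I}$ is accepted. Pairing the type of $\phi_i$ with the residue of $\psi_i$ modulo $N$ shows that $\str{I} \to \cl{Q}_N(\str{A}) \to \str{A}$.

\smallskip
$\text{(i)} \Rightarrow \text{(ii)}$: For a large integer $L$, let $\cl{R}(X)$ be the set of pairs $(\kappa, \psi)$, where $\kappa$ is a ranking on $X$ with values in $\{1, \dotsc, L\}$, and $\psi \in \cl{Z}_N(X)$ vanishes outside the support of $\kappa$. Form the finite structure $\str{I} = \cl{R}(\str{A})$ in the same way as above. By construction, $\cl{D}(\str{I}, \str{A})$ carries a family of pairs $(\kappa_i, \psi_i)$ compatible with all arcs. The supports of the $\kappa_i$ form a reversible reduction by Lemma \ref{lem:ranking}, and the $\psi_i$ form a normalized system on it. By Lemmas \ref{lem:taylor} and \ref{lem:accept}, BLP+AIP accepts $\str{I}$. So there is a homomorphism $h \colon \str{I} \to \str{A}$.

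Let $(\tau, \psi) \in \cl{Q}_N(A)$, and suppose that the preorder $\tau$ has $r$ equivalence classes. Every $r$-element subset of $\{1, \dotsc, L\}$ is the range of a unique ranking $\kappa$ of type $\tau$. Colour that subset by $h(\kappa, \psi) \in A$. The number of these colourings and the number of colours do not depend on $L$. By Ramsey's theorem, if $L$ is large enough, some set $H$ of size $2^s$ is monochromatic for each of them. Let $h'(\tau, \psi)$ be its colour in the colouring belonging to $(\tau, \psi)$.

Let $R$ be a $k$-ary relation of $\str{A}$, and let $\xi = (\tau, \psi) \in \cl{Q}_N(R)$. Since $R$ has at most $2^s$ subsets, there is a ranking $\kappa$ of type $\tau$ with values in $H$. Its images also have values in $H$. Therefore
\[
\bigl( h'(\pr_{l*} \xi) \bigr)_{l=1}^k = \bigl( h(\pr_{l*} \kappa, \pr_{l*} \psi) \bigr)_{l=1}^k \in R.
\]
Thus $h'$ is a homomorphism $\cl{Q}_N(\str{A}) \to \str{A}$.
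\end{proof}

\begin{corollary}
\label{cor:decidable}
Given a template $\str{A}$, it is decidable whether AIP solves $\CSP(\str{A})$, and it is decidable whether BLP+AIP solves $\CSP(\str{A})$.
\end{corollary}
\begin{proof}
The number $N$ and the finite structures $\cl{Z}_N(\str{A})$ and $\cl{Q}_N(\str{A})$ can be computed from $\str{A}$. Condition (ii) of Theorems \ref{thm:aip} and \ref{thm:blpaip} can then be checked by exhaustive search.
\end{proof}

Theorem \ref{thm:positive} places no bound on the sizes of the algebras, so it also applies to higher levels of linear programming. Call an instance $\str{I}$ \emph{$l$-consistent} if for each set $U$ of at most $l$ of its elements there is a non-empty set $H_U$ of partial homomorphisms $U \to A$, such that restriction maps $H_U$ onto $H_{U'}$ whenever $U' \subseteq U$. Say that $\str{I}$ passes \emph{level $k$ of the Sherali--Adams hierarchy} if there are probability distributions on the partial homomorphisms $U \to A$, for $\card{U} \leq k$, that are compatible with restriction.

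\begin{corollary}
\label{cor:sa}
Let $\str{A}$ be a Taylor template, and let $k \geq 1$. Every $2k$-consistent instance passes level $k$ of the Sherali--Adams hierarchy.
\end{corollary}
\begin{proof}
Consider the diagram of the sets $H_U$, $\card{U} \leq k$, and the restriction maps. Let $w$ be a closed walk at $U$, and let $a \in H_U$. While following $w$, we can maintain an extension of $a$ in $H_{U \cup U'}$, where $U'$ is the current vertex, by restricting or extending it at each step. Hence $[w]$ is reflexive. Thus $S \subseteq S + p \subseteq S + p + q$ for all closed walks $p$ and $q$, and we have a Prague diagram.

Compose its elements with a retraction onto the core, and take the subalgebras that they generate. These still consist of partial homomorphisms. By Lemmas \ref{lem:prague} and \ref{lem:generate} they form a reversible diagram, and Theorem \ref{thm:positive} supplies the distributions.
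\end{proof}

\begin{thebibliography}{99}

\bibitem{BBKO} L. Barto, J. Bul\'{\i}n, A. Krokhin, J. Opr\v{s}al, Algebraic approach to promise constraint satisfaction, \emph{J. ACM} \textbf{68} (2021), Article 28.

\bibitem{BKcyclic} L. Barto, M. Kozik, Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem, \emph{Log. Methods Comput. Sci.} \textbf{8} (2012), no. 1, Paper 7.

\bibitem{BKwidth} L. Barto, M. Kozik, Constraint satisfaction problems solvable by local consistency methods, \emph{J. ACM} \textbf{61} (2014), Article 3.

\bibitem{BKrobust} L. Barto, M. Kozik, Robustly solvable constraint satisfaction problems, \emph{SIAM J. Comput.} \textbf{45} (2016) 1646--1669.

\bibitem{BKS} L. Barto, M. Kozik, D. Stanovsk\'{y}, Mal'tsev conditions, lack of absorption, and solvability, \emph{Algebra Universalis} \textbf{74} (2015) 185--206.

\bibitem{BM} Z. Brady, H. Mui, Symmetric operations on domains of size at most 4, arXiv:2102.07329.

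\bibitem{BGWZ} J. Brakensiek, V. Guruswami, M. Wrochna, S. \v{Z}ivn\'{y}, The power of the combined basic linear programming and affine relaxation for promise constraint satisfaction problems, \emph{SIAM J. Comput.} \textbf{49} (2020) 1232--1248.

\bibitem{Bulatov} A. A. Bulatov, A dichotomy theorem for nonuniform CSPs, \emph{Proc. FOCS 2017}, 319--330.

\bibitem{CL} H. Chen, B. Larose, Asking the metaquestions in constraint tractability, \emph{ACM Trans. Comput. Theory} \textbf{9} (2017), Article 11.

\bibitem{Hall} M. Hall, Jr., Coset representations in free groups, \emph{Trans. Amer. Math. Soc.} \textbf{67} (1949) 421--432.

\bibitem{Hellerstein} L. Hellerstein, On generalized constraints and certificates, \emph{Discrete Math.} \textbf{226} (2001) 211--232.

\bibitem{HM} D. Hobby, R. McKenzie, \emph{The Structure of Finite Algebras}, Contemp. Math. 76, Amer. Math. Soc., 1988.

\bibitem{KKOT} B. Klin, E. Kopczy\'{n}ski, J. Ochremiak, S. Toru\'{n}czyk, Locally finite constraint satisfaction problems, \emph{Proc. LICS 2015}, 475--486.

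\bibitem{Larrauri} A. Larrauri, Ineffectiveness for search and undecidability of PCSP meta-problems, arXiv:2504.04639.

\bibitem{Lehtonen} E. Lehtonen, Closed classes of functions, generalized constraints, and clusters, \emph{Algebra Universalis} \textbf{63} (2010) 203--234. Numbering follows the arXiv version of October 2008.

\bibitem{Taylor} W. Taylor, Varieties obeying homotopy laws, \emph{Canad. J. Math.} \textbf{29} (1977) 498--527.

\bibitem{Zhuk} D. Zhuk, A proof of the CSP dichotomy conjecture, \emph{J. ACM} \textbf{67} (2020), Article 30.

\bibitem{ZhukSingleton} D. Zhuk, Singleton algorithms for the constraint satisfaction problem, arXiv:2509.18434.

\end{thebibliography}

\end{document}
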